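\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\ex}{\operatorname{ex}}

\title{Substitution and the Erd\H{o}s Box Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the lower bound of Conlon, Pohoata and Zakharov for the Erd\H{o}s box problem when the parts may have different orders. In every dimension, this gives box-free hypergraphs that meet Erd\H{o}s's upper bound in a range the random multilinear method cannot reach. For $d\ge 4$ parts of equal order we do not improve the exponent, only, for most $d$, the constant. We do show that the exponent of Conlon, Pohoata and Zakharov is optimal for polynomial equations over algebraically closed fields, and that the exponent conjectured by Erd\H{o}s is realised, in the sense of dimension, over certain imperfect fields.
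\end{abstract}

\section{Introduction}

A \emph{box} in a product $V_1\times\dots\times V_d$ is a subset $A_1\times\dots\times A_d$ with $|A_i|=2$ for every $i$. Write $\pi(n_1,\dots,n_d)$ for the largest density of a box-free subset of $[n_1]\times\dots\times[n_d]$. A box is a copy of the complete $d$-partite $d$-uniform hypergraph $K^{(d)}_{2,\dots,2}$, and
$$
\ex_d(n,K^{(d)}_{2,\dots,2})=\Theta\bigl(n^d\,\pi(n,\dots,n)\bigr).
$$
Estimating these quantities is the \emph{box problem}. The counting argument of Erd\H{o}s~\cite{Erd64} gives
\begin{equation}\label{upper}
\pi(n_1,\dots,n_d)\le \sum_{i=1}^d n_i^{-1/2^{i-1}},
\end{equation}
which is strongest when $n_1\le\dots\le n_d$. In particular, $\ex_d(n,K^{(d)}_{2,\dots,2})=O(n^{d-1/2^{d-1}})$, and Erd\H{o}s conjectured that this exponent is correct.

For $d=2$ the conjecture is classical~\cite{KST54}. For larger $d$, the deletion method gives the exponent $d-d/(2^d-1)$. Gunderson, R\"odl and Sidorenko~\cite{GRS99} improved on this for many $d$, and Katz, Krop and Maggioni~\cite{KKM02} reached $8/3$ for $d=3$. Both results are contained in the following theorem~\cite{CPZ21}, which remains the best known for $d\ge5$.

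\begin{theorem}[Conlon--Pohoata--Zakharov]\label{cpz}
If $d\ge2$ and the positive integers $r,s$ satisfy $d(s-1)<(2^d-1)r$, then $\ex_d(n,K^{(d)}_{2,\dots,2})=\Omega(n^{d-r/s})$.
\end{theorem}

Very recently, Menezes proved the conjecture for $d=3$~\cite{Men3} and raised the exponent for $d=4$ from $15/4$ to $19/5$~\cite{Men4}.

\begin{theorem}[Menezes]\label{men}
If $q\ge 2$ is a power of $2$, then each of $[q^4]^3$ and $[q^5]^4$ can be partitioned into $q$ box-free sets.
\end{theorem}

For $d=3$, the paper~\cite{Men3} states only that there is a box-free set of size $q^{11}$. That set is defined by an equation which determines one coordinate $\omega\in\F_q$ from the others, so its $q$ translates in $\omega$ form a partition.

Here we allow the parts to have different orders. The colouring form of this question was studied by Cooper, Fenner and Purewal~\cite{CFP11}. There are also constructions with unequal parts when one part of the forbidden hypergraph is very large (see~\cite{CLYY25}), but these do not apply to boxes.

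Call a vector $(a_1,\dots,a_d)$ of positive reals \emph{attainable} if there is $c>0$ such that
$$
\pi(n_1,\dots,n_d)\ge c/q\qquad\text{whenever $q\ge1$ is real and $n_i\le q^{a_i}$ for all $i$.}
$$
Thus Erd\H{o}s's conjecture says that $(2^{d-1},\dots,2^{d-1})$ is attainable, while Theorem~\ref{men} shows that $(4,4,4)$ and $(5,5,5,5)$ are. The proof of Theorem~\ref{cpz} does not need equal parts, and its general form is as follows.

\begin{proposition}\label{multi}
If the positive integers $r,s_1,\dots,s_d$ satisfy $\sum_i(s_i-1)<(2^d-1)r$, then $(s_1/r,\dots,s_d/r)$ is attainable.
\end{proposition}

We go beyond this by substituting one box-free hypergraph for a part of another. The operation is elementary, but we have not seen it used for this problem.

\begin{theorem}\label{subst}
If $(a_1,\dots,a_k,m)$ and $(b_1,\dots,b_l)$ are attainable, then so is
$$
(a_1,\dots,a_k,mb_1,\dots,mb_l).
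$$
\end{theorem}

Applied to the known constructions in dimensions two and three, this yields our main result: a range, in every dimension, in which~\eqref{upper} is sharp.

\begin{theorem}\label{main}
Let $n_1\le\dots\le n_d$, let $q=\min_i n_i^{1/2^{i-1}}$ and let $j$ be an index at which the minimum occurs. Call an index $i<j$ \emph{oversized} if $n_i>q^{2^i}$. If no two consecutive indices are oversized, then
$$
\pi(n_1,\dots,n_d)=\Theta_d(1/q).
$$
\end{theorem}

The hypothesis always holds for $d\le3$. For $d=4$, it holds whenever $n_1\le n_4^{1/4}$ or $n_2\le n_4^{1/2}$. For every $d\ge 3$, it allows three of the parts to have the largest order, and along a sequence we even get the asymptotic answer.

\begin{corollary}\label{three}
Let $d\ge3$, let $n=q^{2^{d-1}}$ and let $q\to\infty$ through powers of $2$. Then
$$
\pi\bigl(q^2,q^4,\dots,q^{2^{d-3}},n,n,n\bigr)=(1+o(1))\,n^{-1/2^{d-1}}.
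$$
\end{corollary}

The table below compares the methods on grids of this shape, that is, with three parts of order $n$ and the others of orders $n^{2^{i+1-d}}$ for $1\le i\le d-3$. An entry $\alpha$ stands for a lower bound $\Omega(n^{-1/\alpha})$ on the density. The third column uses the best choice of $r,s_1,\dots,s_d$, and the fourth is optimal by~\eqref{upper}.

\begin{center}
\begin{tabular}{|r|r|r|r|}
\hline
$d$ & Deletion & Proposition~\ref{multi} & Theorem~\ref{main}\\
\hline
4 & 4.61 & 5 & 8\\
5 & 9.18 & 10 & 16\\
6 & 18.32 & 19 & 32\\
7 & 36.61 & 37 & 64\\
8 & 73.18 & 74 & 128\\
\hline
\end{tabular}
\end{center}

In general, the exponents of $n$ in the orders of the parts sum to $7/2-2^{2-d}$. Proposition~\ref{multi} therefore gives at most $\alpha=(2^d+d-2)/(7/2-2^{2-d})=(2/7+o(1))2^d$, against the true value $2^{d-1}$.

Theorem~\ref{main} falls short of Erd\H{o}s's conjecture. When $d\ge4$ and the parts are equal and large, the indices $1$ and $2$ are both oversized, and we have not been able to improve the exponents in Theorems~\ref{cpz} and~\ref{men}. Our only numerical gain in that case is in the constant.

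\begin{proposition}\label{const}
Let $d\ge2$, let $s=\lceil(2^d-1)/d\rceil$ and let $k=d+\rho$, where $\rho$ is the remainder of $2^d-2$ on division by $d$. Then
$$
\ex_d(n,K^{(d)}_{2,\dots,2})\ge\left(\binom kd k^{1/s-d}-o(1)\right)n^{d-1/s}.
$$
\end{proposition}

The constant in~\cite{CPZ21} is the one obtained by putting $k=d$. Ours is larger whenever $d$ does not divide $2^d-2$, and it is larger by a factor $2^{d-o(d)}$ when $d$ is a power of $2$.

Our last two results show that the algebraic form of the equal-parts problem depends on the field. Chen, Xu and Ye~\cite{CXY26} found a barrier at the exponent of Theorem~\ref{cpz} for multilinear maps. Over an algebraically closed field, the same threshold holds for polynomials of any degree.

\begin{theorem}\label{closed}
Let $F$ be an algebraically closed field, let $r\ge1$ and let $f:F^{s_1}\times\dots\times F^{s_d}\to F^r$ be a polynomial map. Suppose that
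\begin{equation}\label{hall}
\sum_{i\in J}(s_i-1)\ge(2^{|J|}-1)r\qquad\text{for every non-empty }J\subseteq[d].
\end{equation}
Then every point lies in a box on which $f$ is constant.
\end{theorem}

Condition~\eqref{hall} says precisely that Proposition~\ref{multi} applies to no subcollection of the parts. When every $s_i$ equals $s$, it reduces to $d(s-1)\ge(2^d-1)r$, since $(2^j-1)/j$ increases with $j$. So a polynomial construction that beats Theorem~\ref{cpz} must have a box through every edge once we pass to the algebraic closure. Over other fields, a single multilinear form can reach the value conjectured by Erd\H{o}s.

\begin{theorem}\label{imperfect}
Let $d\ge2$, let $K=\F_2(t_1,\dots,t_{d-1})$ and let $F=\F_2(t_1^2,\dots,t_{d-1}^2)$, so that $K$ has dimension $2^{d-1}$ over $F$. For every non-zero $F$-linear map $L:K\to F$, the set
$$
\{(x_1,\dots,x_d)\in K^d: L(x_1\cdots x_d)=1\}
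$$
is box-free. On the other hand, if $T$ is a non-zero $d$-linear form on a space of dimension greater than $2^{d-1}$ over any field, then $T^{-1}(1)$ contains a box.
\end{theorem}

The same statement with $F$ replaced by arbitrarily large finite fields would prove the conjecture for those orders. However, the proof relies on $K/F$ being inseparable, which cannot happen for finite fields, and we claim no consequence of Theorem~\ref{imperfect} for $\ex_d(n,K^{(d)}_{2,\dots,2})$.

\section{Sharp bounds for unequal parts}

\subsection{Counting preliminaries}

We begin with two standard facts.

\begin{claim}\label{mono}
If $n_i'\le n_i$ for all $i$, then $\pi(n_1',\dots,n_d')\ge\pi(n_1,\dots,n_d)$.
\end{claim}

\begin{proof}
Restrict an optimal set to a uniformly random $n_1'\times\dots\times n_d'$ subgrid. The expected density does not change.
\end{proof}

It follows that, in checking attainability, we may round $q$ up by a bounded factor.

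\begin{claim}\label{erd}
Inequality~\eqref{upper} holds.
\end{claim}

\begin{proof}
For $d=1$, we have $\pi(n_1)=1/n_1$. For $d\ge2$, take a box-free set of density $p$ and put $\pi'=\pi(n_2,\dots,n_d)$. The common link of two distinct elements of $[n_1]$ is box-free, so it has density at most $\pi'$. Summing over ordered pairs and using convexity gives $pn_1(pn_1-1)\le n_1^2\pi'$. Hence $p\le1/n_1+\sqrt{\pi'}$, and the claim follows by induction, since the square root is subadditive.
\end{proof}

For completeness, we also give the argument of~\cite{CPZ21} in the form we need.

\begin{proof}[Proof of Proposition~\ref{multi}]
Let $p$ be a large power of $2$, choose a multilinear map $T:\F_p^{s_1}\times\dots\times\F_p^{s_d}\to\F_p^r$ uniformly at random and fix $w\ne0$ in $\F_p^r$. A tuple $e=(e_1,\dots,e_d)$ of non-zero vectors lies in $T^{-1}(w)$ with probability $p^{-r}$.

Suppose that $T=w$ on a box $\prod_i\{e_i,x_i\}$. As $w\ne0$ and $x_i\ne e_i$, the vector $x_i$ is not a multiple of $e_i$. By multilinearity, $T=w$ on the whole product $\ell_1\times\dots\times\ell_d$, where $\ell_i$ is the affine line through $e_i$ and $x_i$. There are fewer than $2p^{s_i-1}$ choices for $\ell_i$. For each choice of lines, the event has probability $p^{-2^dr}$, because the $2^d$ tensors given by the corners of the box are linearly independent. So $e$ lies in a box of $T^{-1}(w)$ with probability at most
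$$
2^d\,p^{\sum_i(s_i-1)-2^dr}\le 2^d\,p^{-r-1}.
$$
Removing all such tuples leaves a box-free set of expected density $(1-o(1))p^{-r}$. Given $q\ge1$, it remains to choose a sufficiently large $p$ with $q\le p^r=O(q)$ and apply Claim~\ref{mono}.
\end{proof}

\subsection{Proof of Theorem~\ref{subst}}

Throughout this subsection, $X=X_1\times\dots\times X_k$ and $Y=Y_1\times\dots\times Y_l$. The following lemma describes the substitution.

\begin{lemma}\label{crux}
Let $G\subseteq X\times W$ be box-free, with $W$ regarded as a single part. Let $g$ be a map from a subset of $Y$ to $W$, all of whose fibres are box-free. Then
$$
E=\{(x,y)\in X\times Y: g(y)\text{ is defined and }(x,g(y))\in G\}
$$
is box-free.
\end{lemma}

\begin{proof}
Suppose that $A\times B\subseteq E$, where $A$ is a box in $X$ and $B$ is a box in $Y$. Then $A\times g(B)\subseteq G$. If $g(B)$ had two elements, $G$ would contain a box. So $B$ lies in one fibre of $g$, which is also impossible.
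\end{proof}

Now let $c_1$ and $c_2$ be constants witnessing that $(a_1,\dots,a_k,m)$ and $(b_1,\dots,b_l)$ are attainable. Let $q\ge1$ and suppose that $|X_i|\le q^{a_i}$ and $|Y_i|\le q^{mb_i}$ for all $i$. Put $M=\lfloor q^m\rfloor\ge q^m/2$ and $W=[M]$.

There is a box-free set $G\subseteq X\times W$ of density at least $c_1/q$. Applying the definition with $q^m$ in place of $q$, there is also a box-free set $H\subseteq Y$ of density
$$
p\ge c_2/q^m\ge c/M,\qquad\text{where } c=\min\{c_2,1\}/2.
$$

Independently for each $w\in W$, form a box-free set $H_w$ by applying a uniformly random permutation to each coordinate of $H$ and then keeping each point with probability $c/(Mp)$. Every $y\in Y$ lies in $H_w$ with probability exactly $c/M$. Define $g(y)=w$ if $y$ lies in $H_w$ and in no other $H_{w'}$. The fibres of $g$ are box-free and, for all $y$ and $w$,
$$
\Pr[g(y)=w]=\frac cM\Bigl(1-\frac cM\Bigr)^{M-1}\ge\frac{c}{2M}.
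$$
The box-free set $E$ of Lemma~\ref{crux} therefore has expected size at least
$$
|G|\,|Y|\,\frac c{2M}\ge\frac{cc_1}{2q}\,|X|\,|Y|,
$$
which proves the theorem. \qed

\subsection{Proofs of Theorem~\ref{main} and Corollary~\ref{three}}

Let $j\ge1$ and let $I\subseteq\{1,\dots,j-2\}$ contain no two consecutive integers. Define $a(j,I)=(a_1,\dots,a_j)$ by
$$
a_i=\begin{cases}2^{i+1}&\text{if }i\in I,\\ 2^{i}&\text{if }i<j\text{ and }i\notin I,\\ 2^{j-1}&\text{if }i=j.\end{cases}
$$

\begin{claim}\label{tower}
The vector $a(j,I)$ is attainable.
\end{claim}

\begin{proof}
We use induction on $j$. For $j=1$, the vector is $(1)$, which is attainable because $\pi(n)=1/n$. Let $j\ge2$. If $1\notin I$, then
$$
a(j,I)=\bigl(2,\;2\,a(j-1,I-1)\bigr),
$$
and $(2,2)$ is attainable by Proposition~\ref{multi}. If $1\in I$, then $j\ge3$ and $2\notin I$, so
$$
a(j,I)=\bigl(4,\;4,\;4\,a(j-2,I-2)\bigr),
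$$
and $(4,4,4)$ is attainable by Theorem~\ref{men}. In either case, Theorem~\ref{subst} completes the step.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{upper}, we have $\pi(n_1,\dots,n_d)\le d/q$. For the lower bound, let $I$ be the set of oversized indices. Since $n_{j-1}\le n_j=q^{2^{j-1}}$, the index $j-1$ is not oversized, so $I\subseteq\{1,\dots,j-2\}$. If $i\in I$, then $i+1\notin I$, and so $n_i\le n_{i+1}\le q^{2^{i+1}}$. Thus $n_i\le q^{a_i}$ for every $i\le j$, where $(a_1,\dots,a_j)=a(j,I)$.

By Claim~\ref{tower}, there is a box-free subset of $[n_1]\times\dots\times[n_j]$ of density $\Omega(1/q)$. Its product with $[n_{j+1}]\times\dots\times[n_d]$ is box-free and has the same density. Only finitely many pairs $(j,I)$ arise for each $d$, so the implied constant depends on $d$ alone.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{three}]
For these part sizes, the right-hand side of~\eqref{upper} is at most $1/q+(d-1)/q^2$. It therefore suffices to colour the grid with $q$ colours so that no box is monochromatic.

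We do this for every power $q\ge2$ of $2$ by induction on $d$, the case $d=3$ being Theorem~\ref{men}. Let $d\ge4$ and let $Y$ be the product of the last $d-1$ parts. By the induction hypothesis with $q^2$ in place of $q$, there is a map $g:Y\to\F_q^2$ with box-free fibres. Identify the first part with $\F_q^2$ and define
$$
\chi\bigl((u,a),(v,b)\bigr)=uv+a+b.
$$
If $\chi$ is constant on $\{(u,a),(u',a')\}\times\{(v,b),(v',b')\}$, then $(u-u')(v-v')=0$. If $u=u'$, then $a=a'$, and if $v=v'$, then $b=b'$. So the fibres of $\chi$ are box-free. By Lemma~\ref{crux}, so are the fibres of $(x,y)\mapsto\chi(x,g(y))$.
\end{proof}

\section{Parts of equal order}

\subsection{Proof of Proposition~\ref{const}}

By the definitions of $s$ and $\rho$, we have $d(s-1)+\rho=2^d-2$. Let $q$ be the largest prime with $kq^s\le n$, so that $q^s=(1-o(1))n/k$. Take $k$ disjoint copies of $\F_q^s\setminus\{0\}$, which we call classes. For each set $C$ of $d$ classes, choose independently a uniformly random multilinear form $T_C$ with one argument for each class in $C$. A set $e=\{e_1,\dots,e_d\}$ with one vertex in each class of $C$ is an edge if $T_C(e)=1$. This has probability $1/q$.

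Suppose that $e$ lies in a copy of $K^{(d)}_{2,\dots,2}$ with parts $\{e_i,x_i\}$. Let $J$ be the set of $i$ for which $e_i$ and $x_i$ are in different classes. Two vertices from different parts lie in a common edge, so they are in different classes. The copy therefore meets $d+|J|$ classes, and $|J|\le\rho$.

For $i\notin J$, exactly as in the proof of Proposition~\ref{multi}, the vector $x_i$ is not a multiple of $e_i$ and only the line through $e_i$ and $x_i$ matters. So there are $O(q^{d(s-1)+\rho})$ configurations to consider. Each prescribes the values of $2^{|J|}$ independent forms on $2^{d-|J|}$ linearly independent tensors apiece, so each has probability $q^{-2^d}$. Hence $e$ lies in a copy with probability $O(q^{-2})$. After all such edges are removed, the expected number of edges is $(1-o(1))\binom kd q^{ds-1}$, as required. \qed

\subsection{Proof of Theorem~\ref{closed}}

We bound a number of equations from below by a cohomological dimension, a method of Hartshorne~\cite{Har68}. We use the following standard facts (see~\cite[Chapter III]{Har77} and~\cite{Kem80}), in which all cohomology is that of the structure sheaf.
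\begin{enumerate}
\item An affine variety has no cohomology in positive degree.
\item For $s\ge2$, the group $H^j(\A^s\setminus\{0\})$ is non-zero exactly when $j=0$ or $j=s-1$.
\item For varieties over a field, $H^*(X\times Y)=H^*(X)\otimes H^*(Y)$.
\item A finite open cover $(U_\lambda)$ of $U$ gives a spectral sequence converging to $H^{a+b}(U)$ whose term $E_1^{a,b}$ is the sum of the groups $H^b(U_{\lambda_0}\cap\dots\cap U_{\lambda_a})$ over $\lambda_0<\dots<\lambda_a$.
\end{enumerate}

After a translation, we may assume that the given point is the origin. For $h=(h_1,\dots,h_d)$ and $R\subseteq[d]$, let $h_R$ be obtained from $h$ by setting $h_i=0$ for all $i\notin R$. For non-empty $S\subseteq[d]$, put
$$
(g_{S,1},\dots,g_{S,r})(h)=\sum_{R\subseteq S}(-1)^{|S\setminus R|}f(h_R).
$$
Each $g_{S,t}$ depends only on the $h_i$ with $i\in S$, and vanishes when one of these is zero. By M\"obius inversion, $f$ is constant on $\prod_i\{0,h_i\}$ if and only if all the $g_{S,t}$ vanish at $h$. So we need a common zero of these polynomials in
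$$
U=\prod_{i=1}^d(\A^{s_i}\setminus\{0\}).
$$

Suppose that there is none. By the Nullstellensatz, the open sets $U_{S,t}=U\cap\{g_{S,t}\ne0\}$ cover $U$. Consider the intersection of $a+1$ of them, with distinct indices $(S,t)$, and let $J$ be the union of the sets $S$ involved. By~\eqref{hall},
$$
a+1\le(2^{|J|}-1)r\le\sum_{i\in J}(s_i-1).
$$
The product $g$ of the corresponding polynomials depends only on the $h_i$ with $i\in J$, and vanishes when any of them is zero. The intersection is therefore
$$
\Bigl\{(h_i)_{i\in J}\in\prod_{i\in J}\A^{s_i}: g\ne0\Bigr\}\times\prod_{i\notin J}(\A^{s_i}\setminus\{0\}),
$$
where the first factor is affine or empty. Every $s_i$ is at least $2$ by~\eqref{hall}, so facts 1--3 show that this set has no cohomology in any degree $b>\sum_{i\notin J}(s_i-1)$.

Put $N=\sum_{i=1}^d(s_i-1)$. We have shown that $E_1^{a,b}=0$ whenever $a+b\ge N$, so $H^N(U)=0$ by fact 4. But facts 2 and 3 give
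$$
H^N(U)=\bigotimes_{i=1}^d H^{s_i-1}(\A^{s_i}\setminus\{0\})\ne0,
$$
a contradiction. \qed

\subsection{Proof of Theorem~\ref{imperfect}}

Suppose that $L(x_1\cdots x_d)=1$ at every corner of a box $\prod_i\{y_i,y_i'\}$. Then every $y_i$ is non-zero. Put $y=y_1\cdots y_d$ and $u_i=y_i'/y_i-1\ne0$, and write $u_S=\prod_{i\in S}u_i$. Taking alternating sums over the corners gives
\begin{equation}\label{ann}
L(y)=1\qquad\text{and}\qquad L(yu_S)=0\quad\text{for every non-empty }S\subseteq[d].
\end{equation}

The square of every element of $K$ lies in $F$. Hence the field $K_j=F(u_1,\dots,u_j)$ is spanned over $F$ by the $u_S$ with $S\subseteq[j]$. Each strict inclusion in the chain $F=K_0\subseteq K_1\subseteq\dots\subseteq K_d$ doubles the degree, while $[K:F]<2^d$. So $u_j\in K_{j-1}$ for some $j$. Then $u_j^{-1}\in K_{j-1}$ as well, and $1=u_j\cdot u_j^{-1}$ is an $F$-linear combination of the $u_{S\cup\{j\}}$ with $S\subseteq[j-1]$. By~\eqref{ann}, this forces $L(y)=0$, a contradiction.

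For the last assertion, choose $e$ with $T(e)=1$. We pick non-zero vectors $h_1,\dots,h_d$ in turn, asking at step $j$ that
$$
T(v_1,\dots,v_{j-1},h_j,e_{j+1},\dots,e_d)=0\qquad\text{for all choices of }v_i\in\{e_i,h_i\}.
$$
These are at most $2^{j-1}\le2^{d-1}$ homogeneous linear conditions on $h_j$, so there is a non-zero solution. By multilinearity, $T=1$ on the box $\prod_i\{e_i,e_i+h_i\}$. \qed

\end{document}
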